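\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Almost convex groups of type $F_n$ but not $FP_{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 2$ we exhibit a group that is almost convex in the sense of Cannon and has type $F_n$ but not $FP_{n+1}$. In particular, almost convexity does not imply $F_3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $S$ be a finite generating set of a group $G$, and let $B(r)$ be the ball of radius $r$ about $1$ in the Cayley graph. The group is {\em almost convex} with respect to $S$ if there is a constant $C$ such that, for every $r$, any two elements of $B(r)$ at distance at most $2$ are joined inside $B(r)$ by a path of length at most $C$. We call $G$ almost convex if this holds for some $S$. The notion is due to Cannon \cite{C}. Almost convex groups are finitely presented and have decidable word problem.

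A group has {\em type $F_n$} if it has a classifying space with finite $n$-skeleton. It has {\em type $FP_n$} if the trivial module $\Z$ has a projective resolution that is finitely generated in degrees at most $n$. The two conditions agree for finitely presented groups.

Thus almost convexity implies $F_2$, and one asks whether it implies more. Elder \cite{E} took up the problem of higher finiteness for almost convexity and for the stronger falsification by fellow traveler property. He proved that the stronger property implies $F_3$, while the case of almost convexity remained open. The best known finitely presented group not of type $FP_3$ is Stallings' group, but Elder and Hermiller \cite{EH} showed that it fails even minimal almost convexity for the generating set they consider. We settle the problem in all dimensions.

\begin{theorem}\label{main}
For every $n\ge2$ there exists an almost convex group of type $F_n$ which is not of type $FP_{n+1}$. For $n=2$ one can take
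$$\langle a,b,c\mid a^2=1,\ [a,a^b]=1,\ [b,c]=1,\ a^c=aa^b\rangle .$$
\end{theorem}

The groups are the higher rank lamplighter groups of Bartholdi, Neuhauser and Woess \cite{BNW}, whose finiteness properties are known. Our contribution is the choice of generators and the proof of almost convexity.

\begin{cy}
There is an almost convex group which has neither the falsification by fellow traveler property nor a finite complete rewriting system, whatever finite generating set is chosen.
\end{cy}

Indeed, each of these properties implies $FP_3$, by \cite{E} and \cite{Sq} respectively. In the opposite direction, a geodesic finite complete rewriting system implies almost convexity \cite{HM}.

\begin{rk}
Our groups act on horocyclic products of $d=n+1\ge3$ trees. Their relatives with two factors, namely lattices in Sol, solvable Baumslag--Solitar groups and lamplighter groups, are not almost convex for any generating set \cite{CFGT,MS,W}. In the proof of almost convexity, the inequality $d\ge3$ enters in Lemma \ref{deep}.
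\end{rk}

\begin{rk}
The examples have torsion. We do not decide whether torsion-free ones exist.
\end{rk}

\subsection{An outline of the proof of Theorem \ref{main}}

The horocyclic product $X$ consists of the $d$-tuples of points in trees whose heights add up to zero. The heights along a path in $X$ trace a path in the hyperplane $V=\{\sum v_j=0\}$ of $\R^d$. In order to change branches, each coordinate has to climb to a certain level. So finding a geodesic is a traveling salesman problem for $d$ half-spaces in $V$. For the usual generators it was solved by Stein and Taback \cite{ST}, whose formula is a minimum over the $d!$ orders of visiting the half-spaces. Competition between different orders is what destroys almost convexity for two factors.

We measure lengths in $V$ by the norm $\frac1d\sum_{i<j}|v_i-v_j|$. Its dual unit ball is a permutohedron. The special role of the pair formed by a simplex and a permutohedron is known in the theory of Minkowski billiards \cite{ORT}, although we need no result from there. For our norm the traveling salesman problem has a closed solution (Proposition \ref{formula}), and a geodesic is obtained by attaching spikes to a geodesic of $V$.

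In Section \ref{balls} we use this formula to join nearby points of a ball by a short path inside the ball. Either the geodesics from the two points toward the center stay close for long enough, or each of them soon reaches a point whose highest coordinate still has far to climb. In the second case, climbing brings us so deep into the ball that we can switch the branches of all other coordinates, one at a time.

Finally, in Section \ref{words} we choose generators whose word metric agrees with a multiple of our metric up to an additive constant. Transferring convexity through such an approximation is an idea of Cannon \cite{C}.

\section{The groups and the space}

\subsection{An action on a product of trees}

Fix $d\ge3$ and a prime $p\ge d-1$. In the field $\F_p(\xi)$, let $U\cong\Z^{d-1}$ be the multiplicative group generated by the polynomials $\xi-i$, $0\le i\le d-2$. Let $\mathcal O$ be the subring generated by $U$. Define $G_d=\mathcal O\rtimes U$ as the group of maps $z\mapsto uz+b$ with $u\in U$, $b\in\mathcal O$. The only outside result needed for Theorem \ref{main} is the following.

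\begin{theorem}[{\cite{BNW}}; see also {\cite{Bux}}]\label{fin}
The group $G_d$ has type $F_{d-1}$ but not $F_d$. For $d=3$ and $p=2$ it has the presentation displayed in Theorem \ref{main}.
\end{theorem}

We recall the geometry of $G_d$ from \cite{BNW}. For $j<d$, let $\nu_j$ be the order of vanishing at $\xi=j-1$, and let $\nu_d$ be the order of vanishing at infinity. For $c\in\F_p(\xi)$ and $n\in\Z$, put
$$\beta_j(c,n)=\{z:\nu_j(z-c)\ge -n\}\quad(j<d),\qquad \beta_d(c,n)=\{z:\nu_d(z-c)\ge 1-n\}.$$
These sets are the vertices of a tree $T_j$, in which $\beta_j(c,n)$ is joined to $\beta_j(c,n+1)$ by an edge of length $1$. The {\em height} $h(\beta_j(c,n))=n$ extends linearly over the edges. Every vertex has one neighbor above it and $p$ neighbors below it. So every point has a unique upward ray, and any two upward rays merge. Set
$$X=\Big\{x=(x_1,\dots,x_d)\in T_1\times\dots\times T_d:\ \sum_jh(x_j)=0\Big\}.$$
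We write $h(x)=(h(x_1),\dots,h(x_d))\in V$. A point $x$ is a {\em vertex} of $X$ if $h(x)\in\Z^d$. The base vertex $o$ has coordinates $\beta_j(0,0)$.

\begin{lemma}\label{action}
The group $G_d$ acts on $X$, simply transitively on the vertices.
\end{lemma}

\begin{proof}
The map $z\mapsto uz+b$ sends $\beta_j(c,n)$ to $\beta_j(uc+b,n-\nu_j(u))$, and $u\mapsto(\nu_j(u))_j$ is an isomorphism from $U$ onto $V\cap\Z^d$. It remains to consider the action of $\mathcal O$ on the vertices of height $0$. Such a vertex amounts to a choice of principal parts at $0,\dots,d-2$ and of a polynomial part at infinity. By partial fractions, exactly one element of $\mathcal O$ has these parts.
\end{proof}

\subsection{The metric}

For $v\in V$, define
$$\|v\|=\frac1d\sum_{i<j}|v_i-v_j|,\qquad m_j(v)=\frac1d\sum_{i}(v_j-v_i)^+ ,$$
where $a^+=\max(a,0)$. An index $k$ is {\em top} for $v$ if $v_k=\max_jv_j$. It is top for $x\in X$ if it is top for $h(x)$.

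\begin{lemma}\label{m}
For $v,v'\in V$ we have

{\rm(a)} $m_j(v)\ge\max(v_j,0)$, and $m_k(v)=v_k$ if $k$ is top;

{\rm(b)} $\sum_jm_j(v)=\|v\|$, and $|v_j|\le\|v\|$;

{\rm(c)} $\sum_j|m_j(v)-m_j(v')|\le\|v-v'\|$.
\end{lemma}

\begin{proof}
Claim (a) follows from $v_j=\frac1d\sum_i(v_j-v_i)$. The equality in (b) is clear, and the inequality follows by applying it and (a) to $\pm v$. For (c), apply the identity $|a^+-b^+|+|(-a)^+-(-b)^+|=|a-b|$ to $a=v_i-v_j$, $b=v_i'-v_j'$ for each pair $i<j$.
\end{proof}

A {\em vertical line} in $T_j$ is a line which $h$ maps isometrically onto $\R$. A {\em flat} is a set $F=X\cap(\ell_1\times\dots\times\ell_d)$, where the $\ell_j$ are vertical lines. The map $h$ identifies $F$ with $V$. A {\em segment} is a straight segment in a flat. Its {\em increment} is the change $w\in V$ of $h$ along it, and its length is $\|w\|$. A segment with any prescribed increment issues from any point: the rising coordinates have no choice, and the falling ones may follow any downward branches.

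A {\em path} is a finite concatenation of segments. Let $\rho(x,x')$ be the infimum of the lengths of paths from $x$ to $x'$. The function $\rho$ is $G_d$-invariant. By Lemma \ref{m}(b),
\begin{equation}\label{lip}
\|h(x)-h(x')\|\le\rho(x,x'),\qquad \dist(x_j,x_j')\le\rho(x,x'),
\end{equation}
where $\dist$ is the distance in $T_j$.

Let $b_j\in V$ have $j$-th coordinate $1$ and all other coordinates $-1/(d-1)$. Then $\|b_j\|=1$. A {\em $j$-spike of size $\tau$} is a segment with increment $\tau b_j$ followed by a segment with increment $-\tau b_j$. It returns all coordinates except the $j$-th to their initial positions. The $j$-th coordinate rises by $\tau$ and comes down along a branch of our choice.

\section{The distance formula}

For $x\in X$, let $s_j(x)$ be the height at which the upward rays from $x_j$ and $o_j$ merge, and let $s(x)=(s_1(x),\dots,s_d(x))$. The {\em depth}
$$y_j(x)=s_j(x)-h(x_j)$$
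is the distance from $x_j$ to the upward ray from $o_j$. Both $s_j$ and $y_j$ are $1$-Lipschitz functions of $x_j$. The value $s_j$ does not increase if $x_j$ moves down, or if it moves up by at most $y_j(x)$.

For $v\in V$ and $s\in\R^d$, put
$$\Phi(v,s)=\sum_j\max\big(m_j(v),\,2s_j-m_j(v)\big).$$
This function is non-decreasing in each $s_j$, and Lemma \ref{m}(c) gives
\begin{equation}\label{Phi}
|\Phi(v,s)-\Phi(v',s')|\le\|v-v'\|+2\sum_j|s_j-s_j'|.
\end{equation}
We write $f(x)=\rho(o,x)$.

\begin{prop}\label{formula}
For every $x\in X$ we have $f(x)=\Phi(h(x),s(x))$.
\end{prop}

\begin{proof}
Let $v=h(x)$ and $s=s(x)$, and consider a path from $o$ to $x$. Its $j$-th coordinate must reach height $s_j$. By Lemma \ref{m}(a), the function $m_j\circ h$ along the path starts at $0$, takes a value at least $s_j$, and ends at $m_j(v)$. So its total variation is at least $\max(m_j(v),2s_j-m_j(v))$. By Lemma \ref{m}(c), the sum of these variations is at most the length of the path. Hence $f(x)\ge\Phi(v,s)$.

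Now we construct a path from $x$ to $o$. For $\lambda\in\R$, define $v^\lambda\in V$ by
$$v^\lambda_j=\min(v_j,\lambda)-\frac1d\sum_i\min(v_i,\lambda).$$
As $\lambda$ decreases from $+\infty$ to $v_j$, the number $v_j^\lambda$ rises monotonically from $v_j$ to $m_j(v)$. As $\lambda$ decreases further, it falls monotonically to $0$. Let $x^\lambda$ be the point of height $v^\lambda$ whose $j$-th coordinate lies
\begin{itemize}
\item on the upward ray from $x_j$, if $v_j\le\lambda$;
\item on the upward ray from $o_j$, if $v_j>\lambda$.
\end{itemize}
Thus $x^\lambda=x$ for $\lambda\ge\max_jv_j$, and $x^\lambda=o$ for $\lambda<\min_jv_j$.

Let $k(\lambda)$ be the number of indices with $v_j>\lambda$. While $\lambda$ decreases between two consecutive values of the $v_j$, the point $x^\lambda$ traces a segment with speed $k(\lambda)(d-k(\lambda))/d$. The total length of these segments is $\|v\|$.

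When $\lambda$ passes $v_j$, the $j$-th coordinate must move from one ray to the other at height $m_j(v)$. If $m_j(v)\ge s_j$, the rays have already merged. Otherwise we insert a $j$-spike of size $s_j-m_j(v)$. Indices with equal $v_j$ are treated one after another. The resulting path has length
$$\|v\|+2\sum_j(s_j-m_j(v))^+=\Phi(v,s).\qedhere$$
\end{proof}

We call this path the {\em standard geodesic} from $x$. It passes through all the points $x^\lambda$, and $f$ decreases along it with unit speed. For a non-empty proper subset $J$ of $\{1,\dots,d\}$, let $u_J\in V\cap\Z^d$ have coordinates $d-|J|$ on $J$ and $-|J|$ elsewhere. Then $\|u_J\|=|J|(d-|J|)$.

\begin{lemma}\label{standard}
Let $v=h(x)$ and $\lambda\le a=\max_jv_j$.

{\rm(a)} The standard geodesic has at most $3d$ segments, and the increment of each is a positive multiple of some $u_J$.

{\rm(b)} Its part from $x$ to $x^\lambda$ has length at most $d(a-\lambda)+2\sum_{j:\,v_j>\lambda}y_j(x)$.

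{\rm(c)} If $\lambda\ge\min_jv_j$, then $f(x^\lambda)\le f(x)-(a-\lambda)/2$.
\end{lemma}

\begin{proof}
All three claims follow from the construction. For (a), note that $b_j$ is a positive multiple of $u_{\{j\}}$, and that $-u_J$ corresponds to the complement of $J$. For (b) and (c), use $s_j-m_j(v)\le y_j(x)$ and the inequalities $1/2\le k(d-k)/d\le d$ for $1\le k\le d-1$.
\end{proof}

\begin{lemma}\label{compare}
Any two points $x,x'\in X$ are joined by a path of length at most $2d\max_j\dist(x_j,x_j')$.
\end{lemma}

\begin{proof}
Denote the maximum by $\delta$. The construction in Proposition \ref{formula} works with $x'$ in place of $o$, if the heights in $T_j$ are measured from $h(x'_j)$. Then $|v_j|\le\delta$ and $s_j\le\delta$. So $0\le m_j(v)\le2\delta$, and each summand of $\Phi(v,s)$ is at most $2\delta$.
\end{proof}

\section{Short paths inside balls}\label{balls}

\subsection{Points with a deep top coordinate}

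\begin{lemma}\label{climb}
Let $k$ be top for $z\in X$, and let $0\le\tau\le y_k(z)$. Then
$$\Phi(h(z)+\tau b_k,s(z))=f(z)-\tau.$$
Moreover, $f\le f(z)$ on every segment from $z$ with increment $\tau b_k$.
\end{lemma}

\begin{proof}
Adding $\tau b_k$ preserves the differences between the coordinates other than the $k$-th, and keeps $k$ top. So it does not change $m_j$ for $j\ne k$. By Lemma \ref{m}(a), it raises $m_k$ from $h(z_k)$ to $h(z_k)+\tau\le s_k(z)$. This proves the equality. No $s_j$ increases along the segment, so the second claim follows from the first and Proposition \ref{formula}.
\end{proof}

\begin{lemma}\label{deep}
Let $\rho(z,z')\le E$. Suppose that $k$ is top for $z$, that $k'$ is top for $z'$, and that $y_k(z),\,y_{k'}(z')\ge12dE$. Then $z$ and $z'$ are joined by a path of length at most $42dE$ on which $f\le r=\max(f(z),f(z'))$.
\end{lemma}

\begin{proof}
Put $M=6dE$, $v=h(z)$, $v'=h(z')$ and $s'=s(z')$. Choose vertical lines $\ell_j$ through the points $z'_j$, and let $F$ be the corresponding flat. By (\ref{lip}), the point $\hat z_j$ lying at distance $E$ above $z_j$ belongs to $\ell_j$.

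\medskip
{\bf Step 1.} Follow a segment from $z$ with increment $Mb_k$. On it $f\le r$ by Lemma \ref{climb}. Since $M\ge E$, the $k$-th coordinate ends on $\ell_k$. Every other coordinate has fallen by $M/(d-1)$.

\medskip
{\bf Step 2.} For each $j\ne k$ in turn, make a $j$-spike of size $M/(d-1)+E$. It raises the $j$-th coordinate to $\hat z_j$, and we let this coordinate come down along $\ell_j$.

At both ends of each spike the height is $v+Mb_k$. There $s_k=s_k(z)$. For $i\ne k$, the $i$-th coordinate lies below $\hat z_i$, so $s_i\le s_i(z)+E$. Lemma \ref{climb} and (\ref{Phi}) show that at these ends
\begin{equation}\label{ends}
f\le r-M+2dE.
\end{equation}
Since $d\ge3$, the spikes have size at most $M/2+E$. So along them
$$f\le r-M/2+(2d+1)E\le r.$$
We arrive at the point of $F$ with height $v+Mb_k$.

\medskip
{\bf Step 3.} Inside $F$, follow the three segments through the heights
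$$v+Mb_k,\qquad v'+Mb_k,\qquad v'+Mb_{k'},\qquad v'.$$
The first has length at most $E$, so $f\le r$ on it by (\ref{ends}). The third ends at $z'$, and $f\le r$ on it by Lemma \ref{climb}. The second is trivial if $k=k'$, so assume that $k\ne k'$.

A point $x$ of the second segment has height $v'+w$, where
$$w=\alpha b_k+\alpha'b_{k'},\qquad \alpha,\alpha'\ge0,\qquad\alpha+\alpha'=M.$$
Compared with $z'$, only the coordinates $k$ and $k'$ can have risen, and by at most $M$. Their depths at $z'$ are at least $2M-E\ge M+2E$. Therefore $s_j(x)\le s_j'$ for all $j$, and $f(x)\le\Phi(v'+w,s')$.

We have $v'_{k'}\le v_{k'}+E\le v_k+E\le v'_k+2E$. So for some $\varepsilon\in[0,2E]$, both $k$ and $k'$ are top for $v''=v'+\varepsilon b_k$. We compare $v''$ with $v''+w$.

For $j\notin\{k,k'\}$, the value $m_j$ is the same at these two vectors. Adding $w$ increases each of the $d-2$ non-negative differences $v''_k-v''_j$, $j\notin\{k,k'\}$, by $\alpha d/(d-1)$. The remaining summand of $m_k$ vanishes at $v''$. Hence $m_k$ grows by at least
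$$\alpha\,\frac{d-2}{d-1}\ge\frac\alpha2 .$$
Likewise $m_{k'}$ grows by at least $\alpha'/2$. On the other hand, for $j\in\{k,k'\}$, Lemma \ref{m} gives
$$m_j(v''+w)\le v''_j+M\le v'_j+2E+M\le s'_j .$$
So the $j$-th summand of $\Phi(\,\cdot\,,s')$ equals $2s_j'-m_j$ at both vectors. It follows that $\Phi(v''+w,s')\le\Phi(v'',s')-M/2$. Applying (\ref{Phi}) twice, we get
$$f(x)\le\Phi(v'+w,s')\le\Phi(v',s')+4E-M/2\le r.$$

The total length of the path is at most
$$M+\big(2M+2(d-1)E\big)+\big(E+2M+M\big)\le7M.\qedhere$$
\end{proof}

\subsection{Arbitrary points}

We will use three constants depending only on $d$:
$$A=40d,\qquad B=d(A+7),\qquad \Lambda=12d(2B+1)+B+1.$$

\begin{prop}\label{convex}
There is a constant $K=K(d)$ such that any two points $x,x'\in X$ are joined by a path of length at most $K\rho(x,x')$ on which $f\le r=\max(f(x),f(x'))$.
\end{prop}

\begin{proof}
We may assume that $D=\rho(x,x')>0$. One of the $d+1$ disjoint intervals $(\Lambda^iD,\Lambda^{i+1}D]$, $0\le i\le d$, contains none of the numbers $y_j(x)$. Let $t$ be its left end. Then $D\le t\le\Lambda^dD$, so it suffices to bound the length of our path by a constant multiple of $t$.

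Call $j$ {\em shallow} if $y_j(x)\le t$, and {\em deep} otherwise. By (\ref{lip}), at both $x$ and $x'$ a shallow index has depth at most $2t$, and a deep index has depth at least $(\Lambda-1)t$. Put $v=h(x)$, $v'=h(x')$ and $a=\max_jv_j$. Then $|v_j-v_j'|\le t$. Since $d(A+3)t+4dt=Bt$, Lemma \ref{standard}(b) yields the following.

\begin{itemize}
\item[$(*)$] If $\lambda\ge a-(A+2)t$ and $v_j\le\lambda$ for all deep $j$, then the standard geodesic from $x$ reaches $x^\lambda$ within length $Bt$. The same holds with $x',v'$ in place of $x,v$, for the same $a$.
\end{itemize}
Recall also that $f\le r$ on both standard geodesics.

\medskip
{\bf Case 1.} Every deep index $j$ satisfies $v_j\le a-(A+1)t$.

Put $\lambda=a-At$. Then $(*)$ applies to both $x$ and $x'$. If $\lambda<\min_jv_j$, then $x^\lambda=o$. Hence $f(x)\le Bt$ and $f(x')\le(B+1)t$, and the two standard geodesics form the required path. Otherwise Lemma \ref{standard}(c) gives
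\begin{equation}\label{room}
f(x^\lambda)\le r-At/2=r-20dt.
\end{equation}

We claim that for each $j$, the points $x^\lambda_j$ and $(x')^\lambda_j$ lie within distance $2t$ of a common upward ray. If $v_j,v_j'\le\lambda$, they lie above $x_j$ and $x_j'$ respectively. Since $\dist(x_j,x'_j)\le t$, we can take the common part of the upward rays from $x_j$ and $x'_j$. Otherwise $j$ is shallow, and we take the upward ray from $o_j$: each of the two points lies either on this ray or above a point of depth at most $2t$.

By the formula for $v^\lambda$, the heights of $x^\lambda_j$ and $(x')^\lambda_j$ differ by at most $2t$. So their nearest points on the ray are at distance at most $6t$, and $\dist(x_j^\lambda,(x')_j^\lambda)\le10t$. By Lemma \ref{compare}, a path of length at most $20dt$ joins $x^\lambda$ to $(x')^\lambda$. On it $f\le r$ by (\ref{room}). Together with the two paths from $(*)$, it gives a path of length at most $(2B+20d)t$.

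\medskip
{\bf Case 2.} Some deep index $j$ satisfies $v_j>a-(A+1)t$.

Among the deep indices, choose $k$ with $v_k$ maximal and $k'$ with $v'_{k'}$ maximal. Put
$$\lambda=v_k,\qquad\lambda'=v'_{k'},\qquad z=x^{\lambda},\qquad z'=(x')^{\lambda'}.$$
Both $\lambda$ and $\lambda'$ exceed $a-(A+2)t$. By $(*)$, the standard geodesics reach $z$ and $z'$ within length $Bt$. Hence $\rho(z,z')\le E=(2B+1)t$.

By the formula for $v^\lambda$, the index $k$ is top for $z$, and $k'$ is top for $z'$. Moreover,
$$y_k(z),\ y_{k'}(z')\ \ge\ (\Lambda-1-B)t=12dE.$$
Lemma \ref{deep} completes the path, whose length is at most $2Bt+42dE$.
\end{proof}

\section{The word metric}\label{words}

Identify $G_d$ with the vertex set of $X$ by $g\mapsto go$, using Lemma \ref{action}. Put $R=(d!)^2$ and
$$S=\{g\in G_d:\ 0<f(g)\le R\}.$$
The set $S$ is symmetric. It is finite by (\ref{lip}), since the trees are locally finite.

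Multiplication by $\xi-i$ moves $o$ inside the flat formed by the lines through the vertices $\beta_j(0,n)$. The increment has two non-zero coordinates, $1$ and $-1$, so its norm is less than $2$. The translation $z\mapsto z+1$ moves $o$ to the end of a $d$-spike of size $1$. Hence all these maps belong to $S$. They generate $G_d$, because $\mathcal O$ is the additive span of $U$. Let $|g|$ denote word length with respect to $S$.

Choose $c_0$ so that every point of $V$ is within distance $c_0$ of $V\cap\Z^d$. Then every point of a flat is within distance $c_0$ of a vertex of that flat. Only finitely many $g$ satisfy $f(g)\le2c_0+R$. So there is a constant $c_1$ such that vertices at $\rho$-distance at most $2c_0+R$ are at word distance at most $c_1$.

\begin{lemma}\label{rough}
Let $c_2=(3d+1)c_1$. Then $f(g)/R\le|g|\le f(g)/R+c_2$ for all $g\in G_d$.
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality for $\rho$. For the second, consider a segment of length $L$ in the standard geodesic from $g$, and a flat containing it. By Lemma \ref{standard}(a), the segment has the direction of some $u_J$. The integer $\|u_J\|=|J|(d-|J|)$ divides $R$, so the vector $u=Ru_J/\|u_J\|$ is integral and has norm $R$.

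Start at a vertex of the flat within distance $c_0$ of the beginning of the segment, and make $\lfloor L/R\rfloor$ steps with increment $u$ inside the flat. Each step is an edge of the Cayley graph. The last vertex is within distance $c_0+R$ of the end of the segment.

Doing this for all segments gives at most $3d$ edge paths, of total length at most $f(g)/R$. To join them into a path from $g$ to $1$, we close at most $3d+1$ gaps. Each gap has $\rho$-length at most $2c_0+R$, so it takes at most $c_1$ edges.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}.}
Fix an integer $N\ge c_0+c_1+c_2$. Let $g,g'\in B(r)$ be at word distance at most $2$, where $r$ is an integer. If $r\le N$, we join them through $1$ by a path of length at most $2N$.

Otherwise, move from $g$ and $g'$ toward $1$ by at most $N$ edges, to elements $g_1,g_1'\in B(r-N)$. By Lemma \ref{rough},
$$f(g_1),\,f(g_1')\le R(r-N),\qquad\rho(g_1,g_1')\le R(2N+2).$$
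Proposition \ref{convex} joins $g_1$ to $g_1'$ in $X$ by a path of length at most $KR(2N+2)$ on which $f\le R(r-N)$.

Divide this path into at most $KR(2N+2)+1$ pieces of length at most $1$. Replace each interior division point by a vertex within distance $c_0$. By Lemma \ref{rough}, these vertices have word length at most $r-N+c_0+c_2$. Consecutive ones are joined by edge paths of length at most $c_1$, and these paths lie in $B(r)$ by the choice of $N$.

Thus $g$ and $g'$ are joined inside $B(r)$ by a path of length at most
$$2N+c_1\big(KR(2N+2)+1\big),$$
which does not depend on $r$. So $G_d$ is almost convex with respect to $S$ for every $d\ge3$.

Now take $d=n+1$. By Theorem \ref{fin}, the group $G_d$ has type $F_n$ but not $F_{n+1}$. Being finitely presented, it is therefore not of type $FP_{n+1}$. \qed

\end{document}
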